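\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,color,framed}
\definecolor{shadecolor}{gray}{0.85}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{ass}[thm]{Assumption}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newcommand{\B}{\mathbb{B}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\Zd}{\mathbb{Z}^d}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\vno}{\varnothing}
\newcommand{\vtri}{\vartriangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\cc}{^{\mathrm c}}
\newcommand{\betac}{\beta_{\mathrm c}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\cn}[1]{\underset{#1}{\longleftrightarrow}}
\newcommand{\db}[1]{\underset{#1}{\Longleftrightarrow}}

\title{The cubic bound for the Ising lace expansion\\ holds on every graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

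\begin{document}
\maketitle

\begin{abstract}
In 2007, Sakai claimed that the $0^{\rm th}$-order coefficient of the Ising lace
expansion is at most the cube of the two-point function. He later withdrew the
proof and replaced the bound by an infinite series of diagrams, which is
controlled only when a bubble is small.

We prove the cubic bound, with constant one, for every ferromagnet on every
finite graph and at every temperature. It follows from a BK-type inequality for
a single random current, whose proof is a counting argument on multigraphs. We
then change the choice of cutting bonds at higher orders and bound each of the
resulting coefficients by finitely many diagrams, with no bubble chains. For the
critical nearest-neighbor model in every dimension $d\ge5$, each of these
coefficients is $O(|x|^{-3(d-2)})$, and the $0^{\rm th}$-order one is exactly of
that order.
\end{abstract}

\tableofcontents

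\section{Background}
The lace expansion \cite{bs85} writes a two-point function as the solution of a
renewal equation, and is useful once the coefficients of that equation are
bounded in terms of the two-point function itself. For percolation \cite{hs90},
such bounds come from the BK inequality \cite{bk85}. For example, a double
connection has probability at most the square of that of a single connection.

For the Ising model, Sakai \cite{s07} derived a lace expansion from the
random-current representation \cite{a82,ghs70}. Its $0^{\rm th}$-order
coefficient $\pi^{(0)}(x)$ is the weight of the currents with sources $o,x$ in
which $o$ and $x$ are doubly connected. By parity, such a current carries three
paths between its sources, which suggests
\begin{equation}\label{eq:cubic}
\pi^{(0)}(x)\le\langle\varphi_o\varphi_x\rangle^3.
\end{equation}
This inequality was asserted in \cite{s07}, but the switching argument behind it
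turned out to be flawed. In \cite{s22}, Sakai abandoned \eqref{eq:cubic} and
bounded each coefficient by an infinite series of diagrams. Those series suffice
for the mean-field results, but summing them requires a small parameter, even
for $\pi^{(0)}$.

Later work has taken other routes. Kamijima and Sakai \cite{ks25} derived a
different expansion, whose bounds they describe as comparably difficult.
Duminil-Copin, Markar, Panis and Slade \cite{dmps26} study high-dimensional
models by a random-walk approach. The BK-type inequality for the FK-Ising model
in \cite[Proposition~5.12]{egps25} concerns a single connection. To our
knowledge, \eqref{eq:cubic} has remained open.

In this paper, we prove \eqref{eq:cubic} for all finite ferromagnets
(Theorem~\ref{thm:pi0}), together with a version that has a marked vertex
(Theorem~\ref{thm:mark}). These replace the series in
\cite[Theorems~3.1 and 3.3]{s22} by single diagrams. We then modify the
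expansion so that the same two theorems bound every order by finitely many
diagrams (Theorem~\ref{thm:higher}).

The proof does not try to select three disjoint paths, which is where the
argument of \cite{s07} failed. We instead bound from below the number of
configurations that do have a pivotal edge. To produce such configurations, we
condition on the cluster of $x$ and cross its boundary once. This device
underlies the sharpness proofs in \cite{abf87,dt16} and is related to the
Simon--Lieb inequality \cite{l80,si80}. In \cite{dt16}, it gives a lower bound
on a sum over all pivotal edges. The new point here is an exchange of summations
that counts only the first one.

Section~\ref{s:def} sets up notation and recalls the bounds of \cite{s22}. The
results are stated in Section~\ref{s:main}, proved in Section~\ref{s:proofs},
and applied to $\Zd$ in Section~\ref{s:appl}.

\section{Definition}\label{s:def}
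\subsection{The Ising model}
Let $\Lambda$ be a finite set with a distinguished vertex $o$, let $\beta\ge0$,
and let $J_{x,y}=J_{y,x}\ge0$ with $J_{x,x}=0$. No symmetry is assumed. For
$W\subset\Lambda$, we set $W\cc=\Lambda\setminus W$ and
$\B_W=\{\{x,y\}\subset W:J_{x,y}>0\}$. The two-point function on $W$ is
\[
G_W(x,y)=\frac{\sum_{\varphi\in\{\pm1\}^W}\varphi_x\varphi_y\,e^{-\beta H_W(\varphi)}}
{\sum_{\varphi\in\{\pm1\}^W}e^{-\beta H_W(\varphi)}},\qquad
H_W(\varphi)=-\sum_{\{u,v\}\in\B_W}J_{u,v}\varphi_u\varphi_v,
\]
and we put $G_W(x,y)=0$ unless $x,y\in W$. The subscript is dropped when
$W=\Lambda$. By Griffiths' inequalities \cite{g67}, $0\le G_W\le G$. We write
$\tau(x,y)=\tanh(\beta J_{x,y})$, and juxtaposition such as $\tau G$ denotes the
matrix product.

\subsection{The random-current representation}
A current on $W$ is an element $n\in\{0,1,\dots\}^{\B_W}$, extended by zero to
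$\B_\Lambda$. Its source set $\partial n$ consists of the vertices $x$ for which
$\sum_{b\ni x}n_b$ is odd. For $B\subset W$, define the measure
\[
\mu_W^B(n)=\ind{\partial n=B}\,\frac{w(n)}{Z_W},\qquad
w(n)=\prod_b\frac{(\beta J_b)^{n_b}}{n_b!},\qquad
Z_W=\sum_{\substack{n\text{ on }W\\ \partial n=\vno}}w(n).
\]
Then $\mP_W=\mu_W^\vno$ is a probability measure. For $x,y\in W$, the total mass
of $\mu_W^{x\vtri y}$ is $G_W(x,y)$, where $x\vtri y=\{x\}\triangle\{y\}$.

For $D\subset\Lambda$, we write $D\cn{n}x$ if $x\in D$ or a path of bonds with
$n_b>0$ joins $D$ to $x$. We add ``in $W$'' if all vertices of the path must lie
in $W$. We write $D\db{n}x$ if $x\in D$ or there are two bond-disjoint such
paths, possibly starting at different vertices of $D$. The $n$-cluster of $D$ is
$\{x:D\cn{n}x\}$. When a cluster $C$ is fixed, the current vanishes on the bonds
between $C$ and $C\cc$, so the weight and the source constraint factorize over
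$C$ and $C\cc$. We refer to this as conditioning on the cluster.

Given a current $N$, let $H_N$ be the multigraph on $\Lambda$ with $N_b$ labeled
edges in place of each bond $b$. An edge set $S$ of $H_N$ defines a current
$n_S\le N$, and for any function $\Phi$,
\begin{equation}\label{eq:multi}
\sum_{n+n'=N}w(n)\,w(n')\,\Phi(n)=w(N)\sum_S\Phi(n_S).
\end{equation}

\subsection{The source-switching technique}
The next lemma is due to Griffiths, Hurst and Sherman \cite{ghs70}; see also
\cite{a82,s07}. It follows from \eqref{eq:multi} on $\B_{W_1\cap W_2}$, by
taking the symmetric difference of $S$ with a fixed path from $s$ to $t$.

\begin{shaded}
\begin{lmm}\label{lmm:sst}
For $s,t\in W_1\cap W_2$, the quantity
\[
\mu_{W_1}^{B_1}\otimes\mu_{W_2}^{B_2}\big(s\cn{m+n}t\text{ in }W_1\cap W_2\big)
\]
does not change when each $B_i$ is replaced by $B_i\triangle(s\vtri t)$.
\end{lmm}
\end{shaded}

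We need three standard facts.

\begin{shaded}
\begin{lmm}\label{lmm:basic}
\begin{enumerate}
\item[(i)] For $s,x,y\in W$,
\[
\mP_W\otimes\mu_W^{s\vtri x}\big(y\cn{m+n}x\big)=G_W(s,y)\,G_W(y,x).
\]
Hence $\mu_W^{s\vtri x}(y\cn{n}x)\le G(s,y)\,G(y,x)$ and
$\mP_W(y\cn{n}x)\le G(y,x)^2$.
\item[(ii)] For $A\subset\Lambda$,
\begin{align*}
G(v,x)-G_{A\cc}(v,x)
&=\mP_{A\cc}\otimes\mu^{v\vtri x}\big(\{v\cn{m+n}x\text{ in }A\cc\}\cc\big)\\
&\le\sum_{a\in A}G(v,a)\,G(a,x).
\end{align*}
\item[(iii)] If $b\in\B_W$ and $F\ge0$ does not depend on $n_b$, then
\[
\mu_W^B\big[\ind{n_b>0}F\big]\le\tanh(\beta J_b)\,\mu_W^{B\triangle b}[F].
\]
\end{enumerate}
\end{lmm}
\end{shaded}

\begin{proof}
Part (i) and the identity in (ii), which is \cite[Proposition~2.2]{s07}, are
instances of Lemma~\ref{lmm:sst}. On the event in (ii), the $n$-cluster of $x$
meets $A$, so (i) gives the inequality. For (iii), fix the current off $b$ and
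sum over $n_b$. If $n_b$ must be odd on the left, both sides give
$\sinh(\beta J_b)$. Otherwise we use $\cosh r-1\le\tanh r\,\sinh r$.
\end{proof}

\subsection{The lace expansion and the previous bounds}
The expansion of \cite{s07} has the form
\begin{equation}\label{eq:lace}
G(o,x)=\sum_{i=0}^j(-1)^i\big(\pi^{(i)}+\pi^{(i)}\tau G\big)(x)
+(-1)^{j+1}R^{(j+1)}(x),
\end{equation}
with $\pi^{(j)}\ge0$ and $0\le R^{(j+1)}\le\pi^{(j)}\tau G$. Its first
coefficient, and the marked variant that enters the bounds on the later ones,
are
\[
\pi^{(0)}(x)=\mu^{o\vtri x}\big(o\db{n}x\big),\qquad
\tilde\pi_y^{(0)}(x)=\mu^{o\vtri x}\big(o\db{n}x,~y\cn{n}x\big).
\]

For translation-invariant models on $\Zd$ and $x\ne o$,
\cite[Theorem~3.1]{s22} bounds $\pi^{(0)}(x)$ by an infinite series of
nonnegative diagrams. Its first term is $2\tilde G(x)^3$, where $\tilde G$ is
the infinite-volume version of $\tau G$, so that $\tilde G(x)\ge G(o,x)$. A
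similar series bounds $\tilde\pi_y^{(0)}$ \cite[Theorem~3.3]{s22}. The
higher-order building blocks $\Theta'$ and $\Theta''$ are bounded by series
whose terms also contain infinite chains of bubbles
\cite[Theorems~3.2 and 3.5]{s22}.

\section{Main results}\label{s:main}
\subsection{Results for the $0^{\rm th}$-order expansion coefficient}
The first theorem says that, after normalization, inserting the sources $v,x$
cannot make a double connection to $x$ more likely than a single connection is
without sources.

\begin{shaded}
\begin{thm}\label{thm:pi0}
For all $v,x\in\Lambda$ and all nonempty $D\subset\Lambda$,
\begin{equation}\label{eq:main}
\mu^{v\vtri x}\big(D\db{n}x\big)\le G(v,x)\,\mP\big(D\cn{n}x\big)
\le G(v,x)\sum_{a\in D}G(a,x)^2.
\end{equation}
In particular,
\[
\pi^{(0)}(x)\le G(o,x)^3.
\]
\end{thm}
\end{shaded}

The constant one is optimal, since on a triangle both sides tend to $1$ as
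$\beta\uparrow\infty$. The exponent three is optimal by
Theorem~\ref{thm:lower} below.

To state the marked version, let
\begin{align}\label{eq:Q}
Q(v,a;x,y)&=G(v,y)\,G(y,x)\,G(a,x)^2\nonumber\\
&\quad+2\,G(v,x)\,G(a,x)\,G(a,y)\,G(y,x).
\end{align}
This is the diagram $G(v,x)G(a,x)^2$ with $y$ inserted into one of its three
lines.

\begin{shaded}
\begin{thm}\label{thm:mark}
For all $v,x,y\in\Lambda$ and all nonempty $D\subset\Lambda$,
\[
\mu^{v\vtri x}\big(D\db{n}x,~y\cn{n}x\big)\le\sum_{a\in D}Q(v,a;x,y).
\]
In particular, $\tilde\pi_y^{(0)}(x)\le3\,G(o,x)^2\,G(o,y)\,G(y,x)$.
\end{thm}
\end{shaded}

\subsection{Results for the higher-order expansion coefficients}\label{ss:higher}
After its first stage, the expansion of \cite{s07} cuts at bonds that are
pivotal for a sum $m+n$ of two currents. We cut at bonds that are pivotal for
$n$ alone, so that the above theorems apply.

Let $A\subset\Lambda$ be nonempty, let $v\in\Lambda$, and let $m,n$ be currents
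on $A\cc$ and $\Lambda$, respectively. Define
\begin{align*}
T&=\{z:v\cn{m+n}z\text{ in }A\cc\},\\
T^+&=\{v\}\cup T\cup\{z:n_{t,z}>0\text{ for some }t\in T\},\\
E(v,u;A)&=\{u\notin T\}\cap\{T^+\db{n}u\},
\end{align*}
and let $\cC$ be the $n$-cluster of $T^+$. Note that $T^+\setminus T\subset A$,
and that $T=\vno$ if $v\in A$. For a bond $b$, the symbols
$T_b,T_b^+,E_b,\cC_b$ denote the same objects computed after setting
$m_b=n_b=0$. Put
\[
\Theta_{v,u;A}[F]=\mP_{A\cc}\otimes\mu^{v\vtri u}\big[\mathbf 1_{E(v,u;A)}\,F\big].
\]
Starting from $\hat\pi^{(0)}(v,x;A)=\Theta_{v,x;A}[1]$, we define
\begin{equation}\label{eq:rec}
\hat\pi^{(j+1)}(v,x;A)=\sum_{u,u'}\tau(u,u')\,
\Theta_{v,u;A}\Big[\hat\pi^{(j)}\big(u',x;\cC_{\{u,u'\}}\big)\Big],
\end{equation}
and we set $\hat\pi^{(j)}(x)=\hat\pi^{(j)}(o,x;\Lambda)$. Since $T^+=\{o\}$ when
$A=\Lambda$ and $v=o$, we have $\hat\pi^{(0)}(x)=\pi^{(0)}(x)$.

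\begin{shaded}
\begin{prp}\label{prp:lace}
For every $j\ge0$, the identity \eqref{eq:lace} holds with $\hat\pi^{(i)}$ in
place of $\pi^{(i)}$ and with a remainder satisfying
$0\le\hat R^{(j+1)}\le\hat\pi^{(j)}\tau G$.
\end{prp}
\end{shaded}

To describe the diagrams, let
\begin{equation}\label{eq:psi}
\psi(p,y)=\delta_{p,y}+\sum_{q\ne p}G(p,q)\,(\tau+\tau G\tau)(p,q)\,G(q,y)^2.
\end{equation}
For fixed $x$, define $F_0(u,a)=(\tau G)(u,x)\,G(a,x)^2$ and
\begin{equation}\label{eq:F}
F_{k+1}(u,a)=\sum_{v,u',p,a'}\tau(u,v)\,Q(v,a;u',p)\,\psi(p,a')\,F_k(u',a').
\end{equation}

\begin{shaded}
\begin{thm}\label{thm:higher}
For all nonempty $A\subset\Lambda$ and all $v,u,y\in\Lambda$,
\begin{align}
\Theta_{v,u;A}[1]&\le\sum_{a\in A}G(v,u)\,G(a,u)^2,\label{eq:Th1}\\
\Theta_{v,u;A}\big[\ind{y\in\cC}\big]&\le\sum_{a\in A}\sum_pQ(v,a;u,p)\,\psi(p,y).
\label{eq:Th2}
\end{align}
Consequently, for every $j\ge1$,
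\begin{equation}\label{eq:pij}
\hat\pi^{(j)}(x)\le3\sum_{u,a}G(o,u)^2\,G(o,a)\,G(a,u)\,F_{j-1}(u,a).
\end{equation}
\end{thm}
\end{shaded}

The bounds \eqref{eq:Th1}--\eqref{eq:Th2} take over the role of
\cite[Theorems~3.2 and 3.5]{s22}. They concern the modified expansion: we do not
prove finite bounds on the original $\Theta'$ and $\Theta''$, and we do not know
whether Theorem~\ref{thm:pi0} extends to a sum of two currents.

\section{Proofs of the main results}\label{s:proofs}
\subsection{Proof of Theorem~\ref{thm:pi0}}
Let $H$ be a finite multigraph with vertex set $V$. For an edge set $S$, let
$\partial S$ be its set of odd-degree vertices. We call $S$ \emph{even} if
$\partial S=\vno$, and we denote the number of even sets by $\ev(H)$. By taking
symmetric differences with a fixed path, we see that
\begin{equation}\label{eq:coset}
\#\{S:\partial S=s\vtri t\}=\ev(H)\,\ind{s\text{ and }t\text{ are connected in }H}.
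\end{equation}
We write $H-U$ for the multigraph induced on $V\setminus U$. An edge
\emph{leaves} $U$ if exactly one of its ends is in $U$.

Fix $v,x\in V$ and a nonempty $D\subset V\setminus\{x\}$. A \emph{join} is an
edge set $S$ with $\partial S=v\vtri x$. A \emph{bottleneck} of $S$ is a set $U$
with $D\subset U\subset V\setminus\{x\}$ that is left by at most one edge
of $S$.

\begin{shaded}
\begin{lmm}\label{lmm:count}
If $v$ and $x$ are connected in $H$, then
\[
\#\{\text{joins with no bottleneck}\}\le
\#\{\text{even sets that connect $D$ to $x$}\}.
\]
\end{lmm}
\end{shaded}

\begin{proof}
Let $\mathsf b(H,x)$ be the number of joins that have a bottleneck. By
\eqref{eq:coset}, it suffices to show that $\mathsf b(H,x)$ is at least the
number of even sets that do not connect $D$ to $x$.

\medskip\noindent\textbf{Step 1: the smallest bottleneck.}
For a join $S$ and a set $U\not\ni x$, let $\phi(U)$ be the number of edges of
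$S$ leaving $U$, minus $\ind{v\in U}$. By parity, $\phi(U)$ is even and
nonnegative. Therefore a set $U\supset D$ avoiding $x$ is a bottleneck if and
only if $\phi(U)=0$. Since
\[
\phi(U\cap U')+\phi(U\cup U')\le\phi(U)+\phi(U'),
\]
bottlenecks are closed under intersection. Hence a join with a bottleneck has a
unique smallest one.

A \emph{stem} is a pair $(C,\sigma)$, where $D\subset C\subset V$ and $\sigma$
is a set of edges each having an end in $C$, such that
\begin{enumerate}
\item[(a)] $\partial\sigma\cap C=\{v\}\cap C$;
\item[(b)] among the sets $U$ with $D\subset U\subset C$, the set $C$ is the one
and only one left by at most one edge of $\sigma$.
\end{enumerate}
If $v\notin C$, then no edge of $\sigma$ leaves $C$, and we put $t=v$. If
$v\in C$, then exactly one does, and we let $t$ be its end outside $C$. In both
cases $\partial\sigma=v\vtri t$. Conditions (a)--(b) and the vertex
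$t=t(C,\sigma)$ depend neither on $x$ nor on the edges outside $\sigma$.

The joins with smallest bottleneck $C$ are exactly the sets $\sigma\cup S'$,
where $(C,\sigma)$ is a stem and $S'$ is an edge set of $H-C$ with
$\partial S'=t\vtri x$. By \eqref{eq:coset},
\begin{equation}\label{eq:stem}
\mathsf b(H,x)=\sum_{(C,\sigma):\,x\notin C}\ev(H-C)\,
\ind{t\leftrightarrow x\text{ in }H-C}.
\end{equation}

\medskip\noindent\textbf{Step 2: exchanging the sums.}
For $K\ni x$, let $\mathsf q(K)$ be the number of even sets of the multigraph
induced on $K$ that connect all of $K$. Classifying even sets by the cluster of
$x$ gives
\[
\ev(H-C)=\sum_{K\ni x:\,K\cap C=\vno}\mathsf q(K)\,\ev(H-K-C).
\]
Substituting this into \eqref{eq:stem}, we obtain
\begin{equation}\label{eq:exchange}
\mathsf b(H,x)=\sum_{K\ni x:\,K\cap D=\vno}\mathsf q(K)\,\Sigma(K),
\end{equation}
where
\[
\Sigma(K)=\sum_{(C,\sigma):\,C\cap K=\vno}\ev(H-K-C)\,
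\ind{t\leftrightarrow x\text{ in }H-C}.
\]
The number of even sets that do not connect $D$ to $x$ is given by
\eqref{eq:exchange} with $\ev(H-K)$ in place of $\Sigma(K)$. It remains to prove
that $\Sigma(K)\ge\ev(H-K)$ whenever $\mathsf q(K)>0$.

\medskip\noindent\textbf{Step 3: keeping one entrance to $K$.}
Fix such a $K$ and a shortest path in $H$ from $v$ to $K$. Let $z\in K$ be its
last vertex. Form $H'$ from $H-K$ by adding the vertex $z$ and, if $v\notin K$,
the last edge of the path. Then $v$ and $z$ are connected in $H'$, and $z$ has
degree at most one. In particular, no even set of $H'$ uses the added edge.

Now apply Step~1 to $H'$, with $z$ in the role of $x$. There are
$\ev(H')=\ev(H-K)$ joins, and $V\setminus K$ is a bottleneck of each of them.
Thus \eqref{eq:stem} becomes
\[
\ev(H-K)=\sum_{\substack{\text{stems }(C,\sigma)\text{ of }H'\\ z\notin C}}
\ev(H-K-C)\,\ind{t\leftrightarrow z\text{ in }H'-C}.
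\]
Every stem in this sum is a stem of $H$ with $C\cap K=\vno$. Moreover, since
$\mathsf q(K)>0$, the vertex $z$ is connected to $x$ within $K$. Therefore
$t\leftrightarrow z$ in $H'-C$ implies $t\leftrightarrow x$ in $H-C$, and the
right-hand side is at most $\Sigma(K)$.
\end{proof}

We now return to currents. Let $\partial N=v\vtri x$, so that $v$ and $x$ are
connected in $H_N$. If $x\notin D$ and $S$ is a join of $H_N$ with
$D\db{n_S}x$, then $S$ has no bottleneck. Also, the complement of a join is
even, and the complement of an even set is a join. Multiplying
Lemma~\ref{lmm:count} by $w(N)F(N)/Z_\Lambda^2$, summing over $N$ and using
\eqref{eq:multi}, we find that, for every $F\ge0$,
\begin{align}\label{eq:twocopy}
&\mu^{v\vtri x}\otimes\mP\Big[\ind{D\db{n}x}\,F(n+n')\Big]\nonumber\\
&\qquad\le\mP\otimes\mu^{v\vtri x}\Big[\ind{D\cn{n}x}\,F(n+n')\Big].
\end{align}
On both sides, $n$ is the first coordinate and $n'$ is the second. If $x\in D$,
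then \eqref{eq:twocopy} is an equality by symmetry. The choice $F=1$ gives the
first inequality in \eqref{eq:main}, and Lemma~\ref{lmm:basic}(i) gives the
second. \qed

\subsection{Proof of Theorem~\ref{thm:mark}}
Since $y\cn{n}x$ implies $y\cn{n+n'}x$, the inequality \eqref{eq:twocopy} bounds
the quantity of interest by
\[
I=\mP\otimes\mu^{v\vtri x}\big(D\cn{n}x,~y\cn{n+n'}x\big).
\]
Let $\nu(Y)$ be the probability under $\mP\otimes\mP$ that the $(n+n')$-cluster
of $y$ equals $Y$. Put $p=\mP(D\cn{n}x)$ and
$p_Y=\mP_{Y\cc}(D\setminus Y\cn{n}x)$, with $p_Y=0$ if $x\in Y$. On the event
that $y$ is not connected to $x$, we condition on the cluster of $y$. This gives
\begin{align}\label{eq:I}
I&=\sum_Y\nu(Y)\big(p\,G(v,x)-p_Y\,G_{Y\cc}(v,x)\big)\nonumber\\
&=G(v,x)\sum_Y\nu(Y)(p-p_Y)+\sum_Y\nu(Y)\,p_Y\big(G(v,x)-G_{Y\cc}(v,x)\big).
\end{align}
The same conditioning, applied to Lemma~\ref{lmm:basic}(i), shows that
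\begin{equation}\label{eq:nu}
\sum_Y\nu(Y)\big(G(s,x)-G_{Y\cc}(s,x)\big)=G(s,y)\,G(y,x)\qquad[s\in\Lambda].
\end{equation}
Since $p_Y\le\sum_{a\in D}G(a,x)^2$ and $G_{Y\cc}\le G$, the last sum in
\eqref{eq:I} is at most $\sum_{a\in D}G(a,x)^2G(v,y)G(y,x)$.

For the other sum, we use the three-point bound of Aizenman and Duminil-Copin
\cite[Proposition~A.3]{adc21}, whose short proof is included in the following
computation:
\begin{align*}
\sum_Y\nu(Y)(p-p_Y)&=\mP\otimes\mP\big(D\cn{n}x,~y\cn{n+n'}x\big)\\
&\le\sum_{a\in D}\mP\otimes\mP\big(a\cn{n+n'}x,~y\cn{n+n'}x\big)\\
&=\sum_{a\in D}\sum_Y\nu(Y)\big(G(a,x)^2-G_{Y\cc}(a,x)^2\big)\\
&\le2\sum_{a\in D}G(a,x)\,G(a,y)\,G(y,x).
\end{align*}
The last line uses $r^2-s^2\le2r(r-s)$ and \eqref{eq:nu}. The two contributions
add up to $\sum_{a\in D}Q(v,a;x,y)$. \qed

\subsection{Proof of Proposition~\ref{prp:lace}}
We follow the first-pivotal-bond scheme of \cite{hs90,s07}. The main step is the
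identity
\begin{equation}\label{eq:onestep}
G(v,x)-G_{A\cc}(v,x)=\Theta_{v,x;A}[1]+\sum_{u,u'}\tau(u,u')\,
\Theta_{v,u;A}\Big[G_{(\cC_{\{u,u'\}})\cc}(u',x)\Big].
\end{equation}
We will use twice that $T=T_b$ and $T^+=T_b^+$ whenever neither end of $b$ lies
in $T_b$.

By Lemma~\ref{lmm:basic}(ii), the left-hand side of \eqref{eq:onestep} equals
$\mP_{A\cc}\otimes\mu^{v\vtri x}(x\notin T)$. The part of this event on which
$T^+\db{n}x$ contributes $\Theta_{v,x;A}[1]$. On the remaining part, there is a
first pivotal bond $b=\{u,u'\}$ for the $n$-connection from $T^+$ to $x$,
traversed from $u$ to $u'$. Then $u'\notin T^+$, and hence $u,u'\notin T$. It
follows that
\begin{equation}\label{eq:cut}
E_b(v,u;A)\text{ occurs},\qquad n_b>0,\qquad u',x\notin\cC_b.
\end{equation}
Conversely, \eqref{eq:cut} implies $u,u'\notin T_b$. Hence $T^+=T_b^+$ and
$x\notin T$, and $b$ is the first pivotal bond.

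Fix $m$, the set $\cC_b=C$ with $u',x\notin C$, and the values of $n$ on all
bonds other than $b$ that have an end in $C$. These data determine whether
$E_b(v,u;A)$ occurs, and we suppose that it does. Then $v,u\in C$. We compare
two source constraints, both of which require the sources of $n$ on $\B_C$ to be
$v\vtri u$.
\begin{itemize}
\item Under $\partial n=v\vtri x$, the value $n_b$ is odd and the current on
$C\cc$ has sources $u'\vtri x$. Summing over them gives
$\sinh(\beta J_b)\,Z_{C\cc}\,G_{C\cc}(u',x)$.
\item Under $\partial n=v\vtri u$, the value $n_b$ is even and the current on
$C\cc$ has no sources. Summing over them gives $\cosh(\beta J_b)\,Z_{C\cc}$.
\end{itemize}
Therefore, the event \eqref{eq:cut} contributes
\[
\tau(u,u')\;\mP_{A\cc}\otimes\mu^{v\vtri u}
\Big[\mathbf 1_{E_b(v,u;A)}\,G_{(\cC_b)\cc}(u',x)\Big].
\]
The integrand vanishes unless $u'\notin\cC_b$, and in that case $E_b$ may be
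replaced by $E$. Indeed, if $u\in T_b$, then both events fail. Otherwise
$T=T_b$ and $T^+=T_b^+$, and a self-avoiding $n$-path from $T^+$ to $u$ cannot
use $b$, because it would first reach $u'$ without using $b$. This proves
\eqref{eq:onestep}.

Let $r^{(0)}(v,x;A)=G(v,x)-G_{A\cc}(v,x)$, and define $r^{(j)}$ by the recursion
\eqref{eq:rec}. Inserting $G_{C\cc}=G-r^{(0)}(\cdot,\cdot\,;C)$ into
\eqref{eq:onestep} yields
\[
r^{(j)}=\hat\pi^{(j)}+\hat\pi^{(j)}\tau G-r^{(j+1)},\qquad
0\le r^{(j+1)}\le\hat\pi^{(j)}\tau G
\]
for $j=0$. The recursion is linear and preserves positivity, so the same holds
for every $j$. Since $r^{(0)}(o,x;\Lambda)=G(o,x)$, the proposition follows with
$\hat R^{(j)}(x)=r^{(j)}(o,x;\Lambda)$. \qed

\subsection{Proof of Theorem~\ref{thm:higher}}
\paragraph{Step 1: the unmarked bound.}
We claim that
\begin{equation}\label{eq:EinA}
E(v,u;A)\subset\{A\db{n}u\}.
\end{equation}
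This is trivial if $u\in A$. Otherwise $u\notin T^+$ on $E(v,u;A)$, and two
bond-disjoint $n$-paths lead from $T^+$ to $u$. The last vertex of either path
in $T^+$ cannot belong to $T$, so it belongs to $A$. This proves
\eqref{eq:EinA}. As the right-hand side of \eqref{eq:EinA} does not involve $m$,
Theorem~\ref{thm:pi0} implies \eqref{eq:Th1}.

\paragraph{Step 2: the marked bound.}
Let $C_0$ be the $n$-cluster of $u$, which contains $v$. Condition on $C_0$ and
on the values of $n$ on the bonds with an end in $C_0$. These determine the
event $\{A\db{n}u\}$. We show that the conditional probability of $\{y\in\cC\}$
is at most $\sum_{p\in C_0}\psi(p,y)$. Then \eqref{eq:Th2} follows from
\eqref{eq:EinA} and Theorem~\ref{thm:mark}.

For $y\in C_0$, the term $\delta_{p,y}$ suffices. Let $y\notin C_0$, and
condition further on the $n$-cluster $C_1$ of $y$ and the current on it. On
$W=(C_0\cup C_1)\cc$, the current $n$ now has law $\mP_W$, and it is independent
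of $m$. If $y\in\cC$, then $C_1$ meets $T^+\setminus\{v\}$, and hence it meets
$T$. So there is a self-avoiding $(m+n)$-path in $A\cc$ from some $p\in C_0$ to
some $q\in C_1$ whose inner vertices lie in $W$. On its first and last bonds,
$n$ vanishes and therefore $m$ is positive.

Fix $p$ and $q$. By Lemma~\ref{lmm:basic}(iii), a path with one bond has
probability at most $\tau(p,q)G(p,q)$. For longer paths, we sum over the first
and last inner vertices $p',q'\in W\cap A\cc$ and apply
Lemma~\ref{lmm:basic}(iii) to the two distinct bonds $\{p,p'\}$ and $\{q',q\}$.
This gives the bound
\[
\sum_{p',q'}\tau(p,p')\,\tau(q',q)\;
\mu_{A\cc}^{p\vtri p'\vtri q'\vtri q}\otimes\mP_W
\big(p'\cn{m+n}q'\text{ in }W\cap A\cc\big).
\]
By Lemma~\ref{lmm:sst}, the last factor is at most $G_{A\cc}(p,q)\,G_W(p',q')$.
The total for the pair $(p,q)$ is thus at most
$G(p,q)\,(\tau+\tau G\tau)(p,q)$. Finally, given the data on $C_0$, the
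probability that $q\in C_1$ is at most $G(q,y)^2$ by
Lemma~\ref{lmm:basic}(i). Summing over $p\in C_0$ and $q\ne p$ proves the claim.

\paragraph{Step 3: iteration.}
For any family of nonempty sets $A_v\subset A$, we have
\[
\sum_v\tau(u,v)\,\hat\pi^{(k)}(v,x;A_v)\le\sum_{a\in A}F_k(u,a).
\]
For $k=0$, this is \eqref{eq:Th1}. The induction step follows from
\eqref{eq:rec}, the inclusion $\cC_b\subset\cC$, \eqref{eq:Th2} and
\eqref{eq:F}. Hence
\[
\hat\pi^{(j)}(x)\le\sum_{u,a}\Theta_{o,u;\Lambda}\big[\ind{a\in\cC}\big]\,
F_{j-1}(u,a)=\sum_{u,a}\tilde\pi_a^{(0)}(u)\,F_{j-1}(u,a),
\]
and Theorem~\ref{thm:mark} gives \eqref{eq:pij}. \qed

\section{Application to lattice models in $d>4$}\label{s:appl}
Let $J$ be translation-invariant on $\Zd$ with $d>4$, and let $\Lambda\ni o$
range over the finite subsets of $\Zd$. For $\theta>0$ and $L\ge1$, put
\[
g(x,y)=\theta\,(|x-y|\vee L)^{2-d},\qquad \eps=\theta L^{2-d}+\theta^2L^{4-d}.
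\]

\begin{shaded}
\begin{ass}\label{ass}
We have $J_{o,x}=0$ for $\|x\|_\infty>L$, and $G_\Lambda(x,y)\le g(x,y)$ for all
$\Lambda$ and all $x\ne y$. Moreover, $M$ is a constant with $\eps\le M$ and
$\sum_{x\in\Zd}\tau(o,x)\le M$.
\end{ass}
\end{shaded}

Nothing is assumed to be small. In particular, the assumption holds with $L=1$
for the nearest-neighbor model at all $\beta\le\betac$, by the $x$-space form of
the infrared bound \cite{fss76,so82}: $G_\Lambda(o,x)\le C|x|^{2-d}$ for
$x\ne o$.

\subsection{Upper bounds at every order}
\begin{shaded}
\begin{cor}\label{cor:upper}
Under Assumption~\ref{ass}, there is a $C=C(d,M)$ such that, for all $\Lambda$,
$x$ and $j\ge1$,
\begin{align*}
\pi^{(0)}(x)&\le\delta_{o,x}+g(o,x)^3,\\
\hat\pi^{(j)}(x)&\le C^j\big(\eps^j\delta_{o,x}+\eps^{(j-2)\vee0}g(o,x)^3\big).
\end{align*}
In particular, for the nearest-neighbor model in any dimension $d\ge5$, each
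$\hat\pi^{(j)}(x)$ is $O(|x|^{-3(d-2)})$, uniformly in $\Lambda$ and
$\beta\le\betac$.
\end{cor}
\end{shaded}

Under the bootstrap hypothesis for the spread-out model
\cite[Assumption~5.2]{s22}, we have $\theta=O(L^{-2})$ and $\eps=O(L^{-d})$. For
$L\gg1$, the bounds are then summable in $j$, the remainder tends to zero, and
we recover the estimates of \cite[Section~5]{s22}. The sum over $j$ is the only
place where smallness is used, and we make no claim about it when $\eps$ is
large.

\begin{proof}
The first bound is immediate from Theorem~\ref{thm:pi0}. Let $f=\delta+g$, so
that $G\le f$. We write $\lesssim$ for an inequality up to a factor depending
only on $d$ and $M$. Taking $\Lambda=\{x,y\}$ in the assumption shows that
$\tau\le g$. Together with the range of $\tau$, this gives
$\tau f\lesssim g$ and $f\tau\lesssim g$ as matrix products. All other products
below are pointwise.

We have $\sup g\le\eps$ and $\sum_zg(o,z)^2\lesssim\eps$, and the triangle
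inequality gives $g(s,z)g(z,t)\lesssim g(s,t)(g(s,z)+g(z,t))$. With the
Cauchy--Schwarz inequality, these imply the usual convolution bounds
(cf.\ \cite[Section~5.1]{s22}):
\begin{gather*}
g(s,z)\,g(z,t)\lesssim\eps\,g(s,t),\\
\sum_zg(s,z)\,g(z,t)\,g(s',z)\,g(z,t')\lesssim\eps\,g(s,t)\,g(s',t').
\end{gather*}
Expanding each $f$ as $\delta+g$, we deduce
\begin{align}
\sum_zf(s,z)\,f(t,z)\,g(z,x)^2&\lesssim g(s,x)\,g(t,x),\label{eq:c1}\\
\sum_zg(s,z)\,f(t,z)\,g(z,x)^2&\lesssim\eps\,g(s,x)\,g(t,x),\label{eq:c2}\\
\sum_zf(s,z)^2f(t,z)\,g(z,x)&\lesssim f(s,t)\,g(s,x).\label{eq:c3}
\end{align}
Also, $f^2\lesssim\delta+g^2$ and $f\cdot g\le\eps\delta+g^2$. By \eqref{eq:psi}
and \eqref{eq:c1}, we have $\psi\lesssim\delta+g^2$.

Let $\Phi_1(u,a)=g(u,x)\,\delta_{a,x}$ and $\Phi_2(u,a)=g(u,x)\,g(a,x)^2$, so
that $F_0\lesssim\Phi_1+\Phi_2$. In \eqref{eq:F}, the sum over $a'$ against
$\psi(p,a')$ turns $\Phi_1$ into at most a multiple of $\Phi_1+\Phi_2$, and
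$\Phi_2$ into at most a multiple of $\Phi_2$. The sum over $v$ is
$\lesssim Q_1+Q_2$, where
\[
Q_1=g(u,p)\,f(p,u')\,f(a,u')^2,\qquad Q_2=g(u,u')\,f(a,u')\,f(a,p)\,f(p,u').
\]
There are four sums over $u'$ and $p$ to estimate.
\begin{itemize}
\item For $Q_1\Phi_2(u',p)$, apply \eqref{eq:c3} to $u'$ and then \eqref{eq:c2}
to $p$. The result is $\lesssim\eps\Phi_2(u,a)$.
\item For $Q_2\Phi_2(u',p)$, apply \eqref{eq:c1} to $p$ and then \eqref{eq:c2}
to $u'$. The result is $\lesssim\eps\Phi_2(u,a)$.
\item For $Q_1\Phi_1(u',p)$, the bound \eqref{eq:c3} gives
$g(u,x)f(a,x)g(a,x)\le\eps\Phi_1+\Phi_2$.
\item For $Q_2\Phi_1(u',p)$, the bounds $f\cdot g\le\eps\delta+g^2$ and
\eqref{eq:c2} give $\eps\,g(u,x)f(a,x)^2\lesssim\eps(\Phi_1+\Phi_2)$.
\end{itemize}
By induction, $F_k\le C^{k+1}(\eps^k\Phi_1+\eps^{(k-1)\vee0}\Phi_2)$. We insert
this into \eqref{eq:pij}. By \eqref{eq:c3}, the function $\Phi_1$ contributes
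\[
\lesssim f(o,x)^2g(o,x)\lesssim\eps\delta_{o,x}+g(o,x)^3.
\]
By \eqref{eq:c1}, applied first to $a$ and then to $u$, the function $\Phi_2$
contributes $\lesssim g(o,x)^3$. This completes the proof.
\end{proof}

\subsection{A matching lower bound at the $0^{\rm th}$ order}
We use the theorem of Duminil-Copin and Panis \cite[Theorem~1.4]{dp25} that, for
the critical nearest-neighbor model in $d\ge5$,
$\lim_{\Lambda\uparrow\Zd}G_\Lambda(o,x)\ge c|x|^{2-d}$ for $x\ne o$.

\begin{shaded}
\begin{thm}\label{thm:lower}
For the nearest-neighbor model with $d\ge5$ and $\beta=\betac$, there are
$c,C\in(0,\infty)$ such that, for all sufficiently large $|x|$,
\[
\frac{c}{|x|^{3(d-2)}}\le\liminf_{\Lambda\uparrow\Zd}\pi^{(0)}(x)
\le\limsup_{\Lambda\uparrow\Zd}\pi^{(0)}(x)\le\frac{C}{|x|^{3(d-2)}}.
\]
\end{thm}
\end{shaded}

\begin{proof}
Only the lower bound remains. Let $\ell$ be a large integer and let
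$|x|\ge10d\ell$. The boxes $\Delta=[-3\ell,3\ell]^d\cap\Zd$ and
$\Delta'=x+\Delta$ are disjoint, and we take $\Lambda\supset\Delta\cup\Delta'$.
For $i=1,2,3$, put $o_i=(i\ell,0,\dots,0)$ and $x_i=x+o_i$, and let $B$ be the
set of these six vertices. Let $\mathcal F$ be the event that two bond-disjoint
$n$-paths join $\Delta$ to $\Delta'$. It does not depend on the current inside
the boxes.

The event $\mathcal F$ occurs if the three pairs $\{o_i,x_i\}$ lie in three
distinct clusters. Conditioning on the first two clusters $C_1$ and $C_2$, we
obtain
\[
\mu^B(\mathcal F)\ge\mu^{o_1\vtri x_1}\Big[\mu_{C_1\cc}^{o_2\vtri x_2}
\big[G_{(C_1\cup C_2)\cc}(o_3,x_3)\big]\Big],
\]
where the inner measure is zero if $C_1$ contains $o_2$ or $x_2$. By
Lemma~\ref{lmm:basic}(i)--(ii), it follows that
\[
\mu^B(\mathcal F)\ge G_1G_2G_3-G_3t_{12}-G_2t_{13}-G_1t_{23},
\]
with $G_i=G(o_i,x_i)$ and
$t_{ij}=\sum_aG(o_i,a)G(a,x_i)G(o_j,a)G(a,x_j)$. By the infrared bound,
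\[
G(o_i,a)\,G(a,x_i)\le C|x|^{2-d}
\big((|a-o_i|\vee1)^{2-d}+(|a-x_i|\vee1)^{2-d}\big).
\]
Since the points of $B$ are at mutual distance at least $\ell$, this yields
$t_{ij}\le C\ell^{4-d}|x|^{2(2-d)}$ for $i\ne j$. By the lower bound on $G$, we
can fix $\ell$, independently of $x$, such that
$\liminf_\Lambda\mu^B(\mathcal F)\ge c|x|^{-3(d-2)}$.

It remains to move the sources to $o$ and $x$. Fix the current off
$\B_\Delta\cup\B_{\Delta'}$ in such a way that $\mathcal F$ occurs and a
completion with sources $B$ exists. The total weight of all completions is at
most $e^{2\beta|\B_\Delta|}$. Take one of them, add one unit of current along
paths in $\Delta$ from $o_1$ to $o$ and from $o_2$ to $o_3$, and do the same in
$\Delta'$. Then replace each value inside the boxes by the element of $\{1,2\}$
that has the same parity. The new completion has sources $o\vtri x$ and weight
at least $(\beta\wedge\beta^2/2)^{2|\B_\Delta|}$. It satisfies $o\db{n}x$,
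because removing one bond neither disconnects a box nor separates the two boxes.
Hence $\pi^{(0)}(x)\ge c_\ell\,\mu^B(\mathcal F)$ for some $c_\ell>0$, as
required.
\end{proof}

\end{document}
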